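\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newcommand{\bu}{\mathbf u}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fT}{\mathfrak T}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
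\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Panel Flutter at Mach One: Unbounded Motion\\ without Viscosity, Attractors with It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an undamped, clamped von Karman plate coupled to the compressible Navier-Stokes equations in a half-space, linearized about a uniform stream of Mach number $U\ge0$. The viscosity $\nu\ge 0$ may vanish, in which case the system is the classical potential flow model of panel flutter. We show that all plate trajectories are bounded if and only if $(\nu,U)\neq(0,1)$. Away from this point, every finite energy solution has its plate component attracted to a compact set with finitely many determining modes. This set is upper semicontinuous in $(\nu,U)$, so the potential flow model captures the long-time behavior of the slightly viscous one whenever $U\ne1$. For inviscid flow at Mach one, a case left open in the literature, the plate trajectory is unbounded for all initial data below an explicit energy level. That level is a minimum of the static energy over deflections with zero cross-sectional area. For a small unloaded panel, arbitrarily small disturbances grow without bound.
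\end{abstract}

\section{Introduction}

A thin panel, set into a rigid wall and exposed to a stream of gas, is the basic configuration of aeroelasticity \cite{dowell}. The stream can feed energy to the panel and make it buckle or flutter. The amplitude is then expected to be limited by the stretching of the panel, which the von Karman nonlinearity describes. In mathematical terms, one expects the plate dynamics to have an attracting set.

Two models of the gas are in use. The first is inviscid potential flow. For it, an attracting set is known to exist at every Mach number $U\neq1$ \cite{delay}, and the case $U=1$ is listed as open in \cite[Section 7]{conj}. The second is the linearized compressible Navier-Stokes system. It was coupled to a plate by Chueshov \cite{Chu} for a gas at rest, and by Avalos, Geredeli and Webster \cite{AGW1,AGW2} for a moving gas in a cavity. A principal reason given for retaining viscosity is that it matters in the transonic regime \cite{AGW1,survey}. To our knowledge, no theorem has shown that the first model fails there, or that the second one does better.

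We prove both statements, treating the two models as one family indexed by the viscosity $\nu\geq0$ and the Mach number $U\ge0$. The long-time theory holds, locally uniformly, on the whole parameter quadrant except at the single point $(\nu,U)=(0,1)$, where it is false.

The reason is that at Mach one, sound emitted upstream never leaves the panel. It accumulates into a suction that grows logarithmically in time and acts on the cross-sectional area of the deflection. We show that the von Karman nonlinearity cannot hold it. Any positive viscosity diffuses the trapped sound quickly enough to make the memory of the gas integrable in time.

\begin{remark}
The flow equations are linear, and the stream slips along the wall. Unbounded growth should therefore be read as a breakdown of the inviscid linear model. Shock waves and the boundary layer of a no-slip stream are outside the scope of this paper.
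\end{remark}

Section \ref{model} describes the model, Section \ref{results} states the results, and Section \ref{review} compares them with earlier work. Well-posedness is proved in Section \ref{wp}, the attractors are constructed in Section \ref{attr}, and the sonic case is treated in Section \ref{sonic}. The Appendix contains the proofs of two technical lemmas on the aerodynamic operator.

\subsection{Notation}
We write $x=(x',x_3)$. The $L^2$ norm and inner product on the relevant domain are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\|\cdot\|_r$ is the $H^r$ norm. Functions on the plate are extended by zero. A hat denotes the unitary Fourier transform in $x'$, with dual variable $\xi$ and $k=|\xi|$. The Laplace variable is $s$, with $\tau=\im s$. Square roots are principal. We fix $0\le j\in C_c^\infty(0,1)$ with integral one, and $j_\delta*$ denotes convolution in time with $\delta^{-1}j(t/\delta)$.

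\section{PDE Model}\label{model}

Let $\cO=\{x_3<0\}\subset\R^3$, and let $\Omega\subset\partial\cO=\R^2$ be a bounded domain with smooth boundary. Put $D=\partial_t+U\partial_1$. The pressure $p$, the velocity perturbation $\bu$ and the deflection $w$ satisfy
\begin{align}
&\begin{cases}
Dp+\dv\bu=0,\qquad D\bu-\dv\sigma(\bu)+\nabla p=0&\text{in }\cO\times(0,\infty),\\
\sigma_{13}(\bu)=\sigma_{23}(\bu)=0,\qquad u_3=Dw&\text{on }\partial\cO\times(0,\infty),
\end{cases}\label{flow}\\
&\begin{cases}
w_{tt}+\Delta^2w+N=f(w),\qquad N=[\sigma_{33}(\bu)-p]_{x_3=0}&\text{in }\Omega\times(0,\infty),\\
w=0,\qquad \nabla w=0&\text{on }\partial\Omega\times(0,\infty).
\end{cases}\label{plate}
\end{align}
Here $\sigma(\bu)=2\nu\epsilon(\bu)+\lambda(\dv\bu)I$, and $\epsilon(\bu)$ is the symmetric gradient. We fix $\kappa\ge2$ and take $\mu:=2\nu+\lambda=\kappa\nu$, so that the parameters are
\[
\alpha=(\nu,U)\in[0,\infty)^2 .
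\]
The flow equations are those of \cite{AGW1} with a uniform ambient field and no drag term. The coupling $u_3=Dw$ is the linearized impermeability condition derived in \cite{AGW2}. If $\nu=0$ and $\bu=\nabla\phi$, then $p=-D\phi$, and we recover the potential flow model $D^2\phi=\Delta\phi$, $\partial_3\phi=Dw$, $N=D\phi$.

The nonlinearity is
\[
f(w)=[w,v(w)+F_0]+F_1,\qquad F_0\in H^4(\Omega),\quad F_1\in L^2(\Omega).
\]
The bracket is $[w,\psi]=\partial_1^2w\,\partial_2^2\psi+\partial_2^2w\,\partial_1^2\psi-2\partial_{1}\partial_2w\,\partial_1\partial_{2}\psi$. The Airy function $v(w,\psi)\in H^2_0(\Omega)$ solves $\Delta^2v+[w,\psi]=0$, and $v(w)=v(w,w)$. Set
\begin{gather*}
\Pi(w)=\tfrac14\|\Delta v(w)\|^2-\tfrac12([w,F_0],w)-(F_1,w),\\
e(w)=\tfrac12\|w_t\|^2+\tfrac12\|\Delta w\|^2,\qquad E(w)=e(w)+\tfrac14\|\Delta v(w)\|^2 .
\end{gather*}
We use the following standard facts \cite[Chapter 1]{CL}.
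\begin{enumerate}
\item[(V1)] $\|v(w,\psi)\|_{W^{2,\infty}}\le C\|\Delta w\|\|\Delta\psi\|$. The map $f:H_0^2\to L^2$ is locally Lipschitz, $\Pi'=-f$, and $\Pi(w)+\frac12(f(w),w)=-\frac14\|\Delta v(w)\|^2-\frac12(F_1,w)$.
\item[(V2)] If $w_n\rightharpoonup w$ in $H^2_0$, then $f(w_n)\rightharpoonup f(w)$ in $L^2$ and $\Pi(w_n)\to\Pi(w)$.
\item[(V3)] $\|w\|_1^2\le\eps(\|\Delta w\|^2+\|\Delta v(w)\|^2)+C_\eps$ for every $\eps>0$. In particular, $\frac12E-C\le e+\Pi\le 2E+C$.
\end{enumerate}

\section{Main Results}\label{results}

The finite energy spaces are $Y=H_0^2(\Omega)\times L^2(\Omega)$ and $\cH=L^2(\cO)\times L^2(\cO)^3\times Y$, with the norm $\|\Delta w\|$ on $H_0^2$. Let $d(\bu,\bpsi)=(\sigma(\bu),\epsilon(\bpsi))$.

A \emph{flow with boundary velocity $h$ and normal stress $N$} is a pair $\Phi=(p,\bu)$, continuous in time with values in $L^2$ and with $\nu\bu\in L^2_{loc}(H^1)$, such that
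\begin{equation}\label{weak}
\begin{aligned}
\tfrac{d}{dt}(p,q)-U(p,\partial_1q)-(\bu,\nabla q)+(h,q)_{\partial\cO}&=0,\\
\tfrac{d}{dt}(\bu,\bpsi)-U(\bu,\partial_1\bpsi)+d(\bu,\bpsi)-(p,\dv\bpsi)&=(N,\psi_3)_{\partial\cO}
\end{aligned}
\end{equation}
for all $q\in H^1(\cO)$ and $\bpsi\in H^1(\cO)^3$. Here $N$ is a distribution in time with values in $H^{-1/2}(\partial\cO)$. A \emph{solution} of \eqref{flow}--\eqref{plate} is a function $y=(p,\bu,w,w_t)\in C([0,\infty);\cH)$ such that $(p,\bu)$ is a flow with $h=Dw$ and the plate equation holds in distributions.

\begin{theorem}\label{T1}
For every $\alpha\in[0,\infty)^2$ and $y_0\in\cH$ there is a unique solution with $y(0)=y_0$. For each $T>0$, the map $(\alpha,y_0)\mapsto y\in C([0,T];\cH)$ is continuous on $[0,\infty)^2\times\cH$.
\end{theorem}

The stress that the motion of the plate induces on the plate itself is $\cM w$. Here $\cM$ is the Fourier-Laplace multiplier with symbol $m(s+iU\xi_1,k)$, where
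\begin{equation}\label{m}
m(z,k)=\frac{(z+2\nu k^2)^2}{a}-4\nu^2k^2b,\qquad a=\Big(k^2+\frac{z^2}{1+\mu z}\Big)^{1/2},\quad b=\Big(k^2+\frac z\nu\Big)^{1/2}.
\end{equation}
The second term is absent if $\nu=0$. When $\alpha\ne(0,1)$, the operator $\cM$ acts on histories that are merely bounded in $H_0^2$ (Lemma \ref{memory}). We then let $\fT_\alpha$ be the set of all $w$ such that $(w,w_t):\R\to Y$ is bounded and continuous and
\begin{equation}\label{complete}
w_{tt}+\Delta^2w+\cM w=f(w)\quad\text{in }\Omega\times\R .
\end{equation}
The \emph{attractor} is $\fA_\alpha=\{(w(0),w_t(0)):w\in\fT_\alpha\}$.

\begin{theorem}\label{T2}
Let $\cP$ be a compact subset of $[0,\infty)^2\setminus\{(0,1)\}$.
\begin{enumerate}
\item[(i)] For $\alpha\in\cP$, the set $\fA_\alpha$ is nonempty and compact in $Y$, and every solution satisfies
\[
\lim_{t\to\infty}\dist_Y\big((w(t),w_t(t)),\fA_\alpha\big)=0 .
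\]
\item[(ii)] The union $\bigcup_{\alpha\in\cP}\fA_\alpha$ is compact in $Y$. If $\alpha_n\to\alpha$ in $\cP$, then $\sup_{\eta\in\fA_{\alpha_n}}\dist_Y(\eta,\fA_\alpha)\to0$.
\item[(iii)] There are $n_0$ and $C$ such that, for all $\alpha\in\cP$ and $w^1,w^2\in\fT_\alpha$,
\[
\sup_{t\le0}e(w^1-w^2)\le C\sup_{t\le0}\sum_{i\le n_0}|(w^1-w^2,\varphi_i)|^2 ,
\]
where the $\varphi_i$ are the eigenfunctions of the clamped operator $\Delta^2$, in the usual order.
\end{enumerate}
\end{theorem}

In particular, for $U\ne1$ the inviscid limit is valid at infinite time, uniformly over all initial data:
\[
\lim_{\nu\to0}\ \sup_{y_0\in\cH}\ \limsup_{t\to\infty}\ \dist_Y\big((w(t),w_t(t)),\fA_{(0,U)}\big)=0 .
\]

Now let $\alpha=(0,1)$. Write $\bu=\nabla\phi+\bu^\perp$, where $\phi\in\dot H^1(\cO)\subset L^6(\cO)$ and $\bu^\perp$ is solenoidal and tangent to $\partial\cO$. The \emph{sonic energy}
\begin{equation}\label{sonicE}
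\cE(y)=e(w)+\Pi(w)+\tfrac12\big(\|p+\partial_1\phi\|^2+\|\partial_2\phi\|^2+\|\partial_3\phi\|^2\big)-(\phi,\partial_1w)_\Omega
\end{equation}
is continuous on $\cH$. The cross-sectional area of a deflection is $S_w(x_1)=\int w\,dx_2$. Define
\[
\cN=\{w\in H^2_0(\Omega):S_w\equiv0\},\qquad
J(w)=\tfrac12\|\Delta w\|^2+\Pi(w)-\frac12\int_{\R^2}\frac{\xi_1^2}{|\xi_2|}|\hat w|^2d\xi,\qquad J_*=\inf_{\cN}J .
\]

\begin{theorem}\label{T3}
Let $\nu=0$ and $U=1$. Then $J_*$ is finite, while $\cE$ is unbounded below on smooth, compactly supported, irrotational data. Every solution with $\cE(y_0)<J_*$ satisfies
\[
\limsup_{t\to\infty}\|\Delta w(t)\|=\infty .
\]
\end{theorem}

\begin{corollary}\label{C}
\begin{enumerate}
\item[(i)] The plate components of all solutions are bounded in $Y$ if and only if $(\nu,U)\ne(0,1)$. At $(0,1)$ they are unbounded for a nonempty open set of data.
\item[(ii)] Fix $y_0$ with $\cE(y_0)<J_*$. Then $\sup_{t\ge0}\|\Delta w(t)\|$ is finite for each $\alpha\neq(0,1)$, and it tends to infinity as $\alpha\to(0,1)$.
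\item[(iii)] Let $F_0=F_1=0$ and $\Omega=r\Omega_1$, with $\Omega_1$ fixed and $r$ small. Then $J_*=0$, and at $\alpha=(0,1)$ there are data of arbitrarily small norm in $\cH$ with unbounded plate trajectory.
\end{enumerate}
\end{corollary}

\begin{remark}
We obtain no rate of growth in Theorem \ref{T3}. For $\nu>0$ the memory is infinite, and we make no claim about the fractal dimension of $\fA_\alpha$ or about its size as $\alpha\to(0,1)$.
\end{remark}

\section{Discussion of Main Results in Relation to the Literature}\label{review}

\begin{itemize}
\item \textbf{Inviscid flow.} Well-posedness for $U\ne1$ without rotational inertia was completed in \cite{supersonic}. For $U\neq1$ and compactly supported flow data, Chueshov, Lasiecka and Webster \cite{delay} obtained a smooth, finite dimensional attracting set for the plate. They used the reduction of Boutet de Monvel and Chueshov \cite{BC} to an equation with finite delay, which is our \eqref{complete} with $\nu=0$. Determining functionals are studied in \cite{Web}, and stabilization of damped subsonic panels in \cite{BLW}. The delay is infinite at $U=1$. Theorem \ref{T3} shows that the conclusion of \cite{delay} fails there, and not only its proof.

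\item \textbf{Viscous flow.} Chueshov \cite{Chu} constructed an attractor for a bounded cavity and $U=0$. For a moving gas in a cavity, linear well-posedness is proved in \cite{AGW1,AGW2}, and linear exponential stability is studied in \cite{AG,Ger}. Steady states of a fully nonlinear model are constructed in \cite{MNPTW}. The viscous problem with a stream is proposed in \cite[Section 5.4]{survey}. We know of no earlier long-time result for it in the half-space, and of none relating its attractors to those of \cite{delay}.
\end{itemize}

Several ingredients are borrowed. The singularity of linear aerodynamics at Mach one and the role of the cross-sectional area are classical \cite{HLS,Landahl,Whitcomb}. The computation of \eqref{m} is a compressible version of Lamb's for viscous surface waves \cite{Lamb}. The energy \eqref{sonicE} is the subsonic energy of \cite[Section 6.5]{CL} taken at $U=1$. That the flow damps the plate is the central observation of \cite{delay}. Our treatment of the critical nonlinearity adapts the compensated compactness argument of Khanmamedov \cite{Kh} and the finite net argument of \cite{CL,delay}.

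Two steps are new. The first is a stabilizability estimate (Proposition \ref{stab}) that is uniform as $\nu\to0$. It needs neither finite delay nor a Poincar\'e inequality for the gas. The second is the argument of Section \ref{sonic}. There we show that a bounded plate in sonic flow must, on average, become slow and lose its cross-sectional area, which bounds its energy from below.

\section{The Proof of Theorem \ref{T1}}\label{wp}

Constants in this section are uniform for $\alpha$ in bounded sets.

\subsection{The Flow with Prescribed Boundary Velocity}

After mollification in $t$ and $x'$, a flow may be tested with itself. This gives
\begin{equation}\label{flowen}
\tfrac12\tfrac d{dt}\|\Phi\|^2+d(\bu,\bu)=(N,h)_{\partial\cO}.
\end{equation}
In particular, a flow is determined by $h$ and its initial state.

For $\re s>0$ put $z=s+iU\xi_1$. The transformed flow equations with zero initial state have the decaying solution
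\begin{gather*}
\hat\bu=A(i\xi,a)e^{ax_3}+B(ib\xi/k^2,1)e^{bx_3},\qquad \hat p=-\frac{zA}{1+\mu z}e^{ax_3},\\
aA=\Big(1+\frac{2\nu k^2}{z}\Big)\hat h,\qquad B=-\frac{2\nu k^2}{z}\hat h .
\end{gather*}
Its normal stress is $\hat N=(z+2\nu k^2)A+2\nu bB=Z\hat h$, where $Z=m(z,k)/z$. At each frequency, the energy identity reads
\begin{equation}\label{pos}
(\re Z)|\hat h|^2=\int_{-\infty}^0\big(\re z\,|\hat\Phi|^2+2\nu|\widehat{\epsilon(\bu)}|^2+\lambda|\widehat{\dv\bu}|^2\big)dx_3 .
\end{equation}
Let $\cZ$ be the multiplier with symbol $Z$, so that $\cM=\cZ D$. The next lemma is proved in the Appendix. The proof also shows that $Z$ is analytic and polynomially bounded for $\re s\geq1$, so $\cZ$ and $\cM$ are causal.

\begin{lemma}\label{symbol}
Let $s=1+i\tau$ and $\Lambda=|s|+k^2$. Then
\begin{gather}
|Z|\le C\Lambda^{1/2},\qquad |m|+|s||\partial_\tau m|\le C\Lambda^{3/2},\label{sy1}\\
\re(\bar sm)\ge c_0(1+\re Z)|s|^2-C\Lambda^{3/2},\qquad c_0>0.\label{sy2}
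\end{gather}
\end{lemma}

For a function $h$ on $\R\times\R^2$, with Fourier-Laplace transform $h^\sharp$ on the line $s=1+i\tau$, set
\[
\nn h_r^2=\frac1{2\pi}\int\Lambda^{2r}|h^\sharp|^2d\xi d\tau,\qquad \|h\|_\cV^2=\frac1{2\pi}\int(1+\re Z)|h^\sharp|^2d\xi d\tau .
\]
Thus $\nn h_0^2=\int e^{-2t}\|h\|^2dt$ and $\nn h_0\le\|h\|_\cV\le C\nn h_{1/4}$. For functions on the plate, $\nn w_1^2$ is comparable to $\int e^{-2t}e(w)\,dt$.

Multiplication by $\theta\in C_c^\infty(\R)$ is bounded in each of these norms, because each weight changes by at most a power of $1+|\tau-\tau'|$ between $\tau$ and $\tau'$. For $1+\re Z$, this is Harnack's inequality in the half-plane $\re s>0$.

For an interval $I=[t_0-T,t_0]$, let $\|g\|_I$ be the least constant such that
\[
\Big|\int e^{-2t}(g(t_0+t),h(t))\,dt\Big|\le\|g\|_I\|h\|_\cV\quad\text{for all }h\in C_c^\infty((-T,0);H_0^1(\Omega)).
\]
If $g$ is smooth in time, this inequality extends by density to all $h\in H^{1/4}(\R;H_0^1)$ that vanish outside $[-T,0]$.

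\begin{lemma}\label{flows}
(i) Suppose that $h$ vanishes for $t\le t_0$ and that $\nn h_{1/2}<\infty$. Then there is a flow $\Phi^h$ with boundary velocity $h$ that vanishes for $t\le t_0$. Its normal stress is $\cZ h$, and $\Phi^h\in C([t_0,T];L^2)$ depends continuously on $(\alpha,h)$.

(ii) For every $L^2$ datum there is a flow $\Phi^0$ on $[0,\infty)$ with boundary velocity zero. For each $T$, its normal stress $g$ satisfies $\|g\|_{[t-T,t]}\le C_T\|\Phi^0(0)\|$ for $t\ge T$, and $\|g\|_{[t-T,t]}\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
(i) For $h\in C_c^\infty$, invert the explicit formula. By \eqref{flowen} and \eqref{sy1}, $\|\Phi^h(t)\|^2+\int^td(\bu^h,\bu^h)\le C_T\nn h_{1/2}^2$ for $t\le T$, and the general case follows by density. The explicit profile is continuous in $\alpha$ with values in $L^2(dx_3)$; its second part is $O(\nu^{3/4})$ as $\nu\to0$. Continuity in $\alpha$ therefore follows from \eqref{pos} and dominated convergence.

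(ii) Extend $p,u_1,u_2$ evenly and $u_3$ oddly, and solve in $\R^3$. By density, we may assume that the extended datum has Fourier transform in $C_c^\infty(\R^3\setminus\{0\})$. Then $\sup_{x'}|g(t)|\to0$, exponentially if $\nu>0$, and by dispersion for the wave equation if $\nu=0$. It remains to prove the uniform bound. Translate $t$ to $0$ and take $h\in C_c^\infty((-T,0);H^1_0)$. Polarizing \eqref{flowen} gives
\[
\int e^{-2t}(g,h)\,dt=2\int_{-T}^\infty e^{-2t}\big[(\Phi^0,\Phi^h)+d(\bu^0,\bu^h)\big]dt .
\]
By \eqref{pos}, $\int e^{-2t}[\|\Phi^h\|^2+d(\bu^h,\bu^h)]dt\le\|h\|_\cV^2$. By \eqref{flowen}, the corresponding integral for $\Phi^0$ is at most $C_T$ times the initial energy. Now apply the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Dissipativity and Maximality}

We first use the coupling $u_3=w_t$ of \cite{AGW1}. For $y=(p,\bu,w,\dot w)$, define $\cA y=(p^*,\bu^*,\dot w,-\Delta^2w-N)$ when the following conditions hold: $\dot w\in H_0^2$; $\nu\bu\in H^1$; \eqref{weak} holds for some $N\in H^{-1/2}$, with $h=\dot w$ and with $(p^*,\bu^*)$ in place of $(p_t,\bu_t)$; and $\cA y\in\cH$. As in \eqref{flowen}, mollification in $x'$ gives
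\[
(\cA y,y)_\cH=-d(\bu,\bu)\le0 .
\]

To solve $(I-\cA)y=(\Phi_0,w_0,w_1)$, first solve the flow part with $h=0$ by reflection. Let $N_0\in H^{-1/2}$ be the resulting normal stress. Then add the explicit solution with $s=1$ and $h=\dot w$. We must have $w=\dot w+w_0$ and
\[
\dot w+\Delta^2\dot w+Z(1+iU\xi_1,k)\dot w=w_1-\Delta^2w_0-N_0\quad\text{in }H^{-2}(\Omega),
\]
where $Z$ acts as a Fourier multiplier. Since $\re Z\ge0$ and $|Z|\le C(1+k)$, the Lax-Milgram Theorem provides $\dot w\in H_0^2$. Hence $\cA$ is maximal dissipative and generates a contraction semigroup \cite{Pazy}.

Let $\alpha_n\to\alpha$ and $y_n=(I-\cA_n)^{-1}y_0$. Then $\|y_n\|^2+d_n(\bu_n,\bu_n)=(y_0,y_n)$. Passing to the limit in the weak formulation shows that $y_n\rightharpoonup y=(I-\cA)^{-1}y_0$. Since $\liminf d_n(\bu_n,\bu_n)\ge d(\bu,\bu)$, the identity gives $\|y_n\|\to\|y\|$. By the Trotter-Kato Theorem, the semigroups converge strongly, uniformly on bounded time intervals.

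\subsection{The Full Coupling}

Extend $w$ to negative times by $w(t)=\vartheta(t)w_0$, where $\vartheta$ is a fixed smooth function, equal to $0$ for $t\le-1$ and to $1$ for $t\ge-\frac12$. \emph{This extension is understood from now on.} We have $\Lambda^{1/2}k\le\Lambda$. Thus \eqref{sy1}, causality, and an extension of $w$ beyond time $t$ by reflection give
\begin{equation}\label{volt}
\int_0^t\|\cZ\partial_1w\|^2dr\le C_T\int_{-1}^te(w)\,dr,\qquad 0\le t\le T .
\end{equation}
Let $\Phi'=\Phi^{U\partial_1w}$, whose value at $t=0$ depends only on $w_0$. Then $y$ is a solution if and only if $y^1=(\Phi-\Phi',w,w_t)$ is a mild solution of
\begin{equation}\label{mild}
y^1_t=\cA y^1+\big(0,0,0,f(w)-U\cZ\partial_1w\big).
\end{equation}
Indeed, mild solutions are limits of classical ones and so satisfy the weak formulation. Conversely, the time mollifications of a weak solution take values in $D(\cA)$ and are classical solutions, with mollified forcing.

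By (V1) and \eqref{volt}, the contraction principle gives a unique local solution of \eqref{mild}. Moreover,
\[
\tfrac12\|(\Phi-\Phi')(t)\|^2+e(w(t))+\Pi(w(t))\le C(y_0)+U\int_0^t\|\cZ\partial_1w\|\|w_t\|\,dr .
\]
By (V3), \eqref{volt} and Gronwall's inequality, the solution is global. For fixed $w$, the function $\cZ\partial_1w\in L^2(0,T;L^2)$ is continuous in $\alpha$ by dominated convergence. The convergence of the semigroups, Lemma \ref{flows}(i) and Gronwall's inequality now give continuity in $(\alpha,y_0)$. This proves Theorem \ref{T1}. \qed

\medskip
We record the reduction to the plate. For $t\leq 0$, let $\Phi^w$ be the flow driven by $Dw$. Let $\Phi^0$ be the flow of Lemma \ref{flows}(ii) with datum $\Phi(0)-\Phi^w(0)$, and set $\Phi^w=\Phi-\Phi^0$ for $t\ge0$. Then $\Phi^w$ is a flow on $\R$ with boundary velocity $Dw$. By uniqueness and causality, $j_\delta*\Phi^w$ has normal stress $\cM(j_\delta*w)$. Hence
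\begin{equation}\label{reduced}
w_{tt}+\Delta^2w+\cM w=f(w)-g\qquad\text{for }t>0,
\end{equation}
where $g$ is the normal stress of $\Phi^0$.

\section{The Proof of Theorem \ref{T2}}\label{attr}

Fix $\cP$. All constants are now uniform for $\alpha\in\cP$. The hypothesis $(0,1)\notin\cP$ enters only through the following lemma, which is proved in the Appendix.

\begin{lemma}\label{memory}
There is $t_*\ge1$ such that, for $t\ge t_*$, the kernel of $\cM$ as a convolution in time is an operator $\mathcal K(t):H_0^1(\Omega)\to L^2(\Omega)$ of norm at most $Ct^{-2}$.
\end{lemma}

Let $\chi\in C_c^\infty(\R;[0,1])$ equal $1$ on $[t_1-L,t_2]$, with $L\ge t_*$. Then on $\Omega\times(t_1,t_2)$,
\begin{equation}\label{tail}
\cM w=\cM(\chi w)+G,\qquad \|G(t)\|\le CL^{-1}\sup_{r\le t}\|\Delta w(r)\| .
\end{equation}
This formula defines $\cM w$ for every bounded history.

\subsection{A Stabilizability Estimate}

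\begin{proposition}\label{stab}
There are $\beta,C>0$ with the following property. For each $\eps\in(0,1)$ there are $T$, $C_\eps$ and smooth functions $0\le\omega_1\le\omega\le e^{\beta t}$ on $[-T,0]$, vanishing near $-T$, with $\omega(0)=1$ and $\int|\omega'-\beta\omega_1|\,dt\le\eps$, for which the following holds.

Suppose that $R=\sup_{t\le0}e(w)<\infty$, that $(w,w_t)\in C([-T,0];Y)$, and that
\[
w_{tt}+\Delta^2w+\cM w=F-g\quad\text{in }\Omega\times(-T,0),\qquad F\in L^\infty(-T,0;L^2).
\]
Then
\begin{equation}\label{star}
e(w(0))\le\int_{-T}^0\big[\omega(F,w_t)+\tfrac\beta2\omega_1(F,w)\big]dt+C\eps R+C_\eps\Big(\sup_{[-T,0]}\|w\|^2+\|g\|^2_{[-T,0]}\Big).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{STEP 1: Damping by the flow.} Let $\theta\in C_c^\infty(\R)$, and let $W\in H^{5/4}(\R;H^2_0)$ have compact support. Write $\{A,B\}=\int e^{-2t}(A,B)\,dt$. We claim that
\begin{equation}\label{damp}
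\{\cM W,\theta^2W_t\}\ge\tfrac{c_0}2\|\theta W_t\|_\cV^2-C_\theta\nn W^2_{3/4}.
\end{equation}
The left side equals
\[
\{\cM(\theta W),(\theta W)_t\}+\{\theta\cM W-\cM(\theta W),(\theta W)_t\}-\{\cM W,\theta\theta'W\}.
\]
By \eqref{sy2}, the first term is at least $c_0\|(\theta W)_t\|_\cV^2-C_\theta\nn W^2_{3/4}$. Also $\|\theta'W\|_\cV\le C_\theta\nn W_{3/4}$. By \eqref{sy1}, the third term is $O(\nn W^2_{3/4})$. For the second term, \eqref{sy1} and the mean value theorem give
\[
|1+i\tau|\,|m(\tau)-m(\tau')|\le C(1+|\tau-\tau'|)^{5}\Lambda(\tau)^{3/4}\Lambda(\tau')^{3/4}.
\]
The Fourier transform of $\theta$ decays rapidly, so this term is also $O(\nn W^2_{3/4})$. This proves \eqref{damp}.

\medskip\noindent
\textbf{STEP 2: Choice of weights.} Take $\beta=c_0/4$. Let $\omega=e^{\beta t}\eta^2$, where $\eta$ increases smoothly from $0$ to $1$ on $[-T_1-1,-T_1]$. Obtain $\omega_1$ by cutting $\omega$ off smoothly near $t=0$. If $T_1$ is large and the cutoff is narrow, then $\int|\omega'-\beta\omega_1|\le\eps$. Put $L=\max(t_*,1/\eps)$ and $T=T_1+L+4$.

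Choose $\chi\in C_c^\infty((-T+1,2);[0,1])$ equal to $1$ on $[-T_1-1-L,1]$. Choose $\theta\in C_c^\infty((-T,1))$ with $e^{-2t}\theta^2=\omega$ for $t\le0$.

It suffices to prove \eqref{star} for $j_\delta*w$ and let $\delta\to0$. Indeed, $\|j_\delta*g\|_{[-T+1,0]}\le C\|g\|_{[-T,0]}$, and the other terms converge or do not increase. We therefore assume that $w$ and $g$ are smooth in time. Set
\[
W(t)=\chi(t)\,w(\min(t,0)).
\]
Then $W\in H^{5/4}(\R;H_0^2)$, and $\theta W_t$ vanishes for $t>0$. By causality, $\cM w=\cM W+G$ on the support of $\omega$, with $\|G\|\le C\eps\sqrt R$. By interpolation, for every $\eps'>0$,
\begin{equation}\label{lot}
\nn W^2_{3/4}\le\eps'R+C_{\eps,\eps'}\sup_{[-T,0]}\|w\|^2 .
\end{equation}

\noindent
\textbf{STEP 3: Multipliers.} Testing with $\omega w_t$ and with $\omega_1w$ gives
\begin{align*}
e(w(0))&=\int\omega'e(w)+\int\omega(F-\cM w-g,w_t),\\
\int\omega_1e(w)&=\int\omega_1\|w_t\|^2+\tfrac12\int\omega_1'(w_t,w)+\tfrac12\int\omega_1(F-\cM w-g,w).
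\end{align*}
In the first line, use $\int\omega'e(w)\le\beta\int\omega_1e(w)+\eps R$ and insert the second line.

Since $\int\omega\le1/\beta$, the terms containing $G$ are at most $C\eps R$. Next, $\int\omega(\cM W,w_t)=\{\cM W,\theta^2W_t\}$, so \eqref{damp} contributes $-2\beta\|\theta W_t\|_\cV^2$ to the right side. This absorbs $\beta\int\omega_1\|w_t\|^2\le\beta\|\theta W_t\|^2_\cV$. It also absorbs the first term on the right of
\[
\Big|\int\omega(g,w_t)\Big|\le C_\eps\|g\|_{[-T,0]}\|\theta W_t\|_\cV\le\beta\|\theta W_t\|_\cV^2+C_\eps\|g\|^2_{[-T,0]} .
\]
The remaining terms not involving $F$ are bounded by
\[
C_\eps\Big(\nn W_{3/4}^2+\|g\|^2_{[-T,0]}+\sqrt R\sup_{[-T,0]}\|w\|\Big).
\]
Now use \eqref{lot}, with $\eps'$ small, and Young's inequality.
\end{proof}

\subsection{Boundedness and Compactness}

Take $F=f(w)$ in \eqref{star}. By (V1), the integral there equals
\[
-\Pi(w(0))+\int(\omega'-\beta\omega_1)\Pi(w)-\beta\int\omega_1\big[\tfrac14\|\Delta v(w)\|^2+\tfrac12(F_1,w)\big].
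\]
Fix $\eps$ small, and then use (V3) to absorb $C_\eps\sup\|w\|^2$. After a translation in time, we obtain
\begin{equation}\label{diss}
E(w(t))\le\tfrac12\sup_{r\le t}E(w(r))+C\big(1+\|g\|^2_{[t-T,t]}\big).
\end{equation}
For solutions of \eqref{reduced}, this holds for $t\ge T$. So Lemma \ref{flows}(ii) shows that \emph{the plate component of every solution is bounded}. For $w\in\fT_\alpha$, \eqref{diss} holds for all $t$ with $g=0$. Hence $\sup_\R E(w)\le2C$, uniformly for $\alpha\in\cP$.

\begin{lemma}\label{compact}
Let $\alpha_n\to\alpha$ in $\cP$. Suppose that $\sup_n\sup_\R e(w_n)<\infty$, and that $(w_n,\partial_tw_n)\in C((-n,\infty);Y)$. Suppose that $w_n$ solves \eqref{reduced} on $(-n,\infty)$ with parameter $\alpha_n$ and forcing $g_n$, where $\|g_n\|_I\to0$ for every compact interval $I$. Then, along a subsequence, $(w_n,\partial_tw_n)$ converges in $Y$, locally uniformly in time, and the limit comes from some $w\in\fT_\alpha$.
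\end{lemma}

\begin{proof}
Along a subsequence, $w_n\to w$ in $C_{loc}(\R;H^1_0)$, and weakly-$*$ in $L^\infty(H^2_0)\cap W^{1,\infty}(L^2)$. Hence $\chi w_n\to\chi w$ in $\nn\cdot_{3/4}$ for every cutoff $\chi$. The symbols converge pointwise and obey \eqref{sy1}. So \eqref{tail} and (V2) show that $w$ solves \eqref{complete}.

Fix $\delta>0$, and put $\varrho_n=w_n-j_\delta*w_n$ and $F_n=f(w_n)-j_\delta*f(w_n)$. Define $\varrho$ and $F$ in the same way from $w$. We apply \eqref{star} to translates of $\varrho_n$, noting that $\|\varrho_n\|\le C\delta$. We claim that
\[
\int\omega(F_n,\partial_t\varrho_n)\to\int\omega(F,\partial_t\varrho),
\]
uniformly for translations in a bounded set. Expand the left side into four terms.
\begin{itemize}
\item The term $\int\omega(f(w_n),\partial_tw_n)=-\Pi(w_n(0))+\int\omega'\Pi(w_n)$ converges by (V2). The same identity holds for $w$, by mollification in time.
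\item The two terms containing $j_\delta*\partial_tw_n$ converge, because this factor converges strongly in $L^2$.
\item In $\int\omega(j_\delta*f(w_n),\partial_tw_n)$, integrate by parts in time and use the strong convergence of $w_n$.
\end{itemize}
This proves the claim. As $\delta\to0$, $F\to0$ in $L^2_{loc}(L^2)$, while $\partial_t\varrho$ stays bounded. Letting $n\to\infty$, then $\delta\to0$, and then $\eps\to0$ in \eqref{star}, we find for every compact $I$ that
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\sup_Ie(w_n-j_\delta*w_n)=0 .
\]

For fixed $\delta$, the time derivatives of $j_\delta*w_n$ are bounded in $H^2_0$. Moreover, $\Delta^2(j_\delta*w_n)$ and its time derivative are locally bounded in $H^{-1}$. This follows from the equation, \eqref{tail}, and the bound $|m|=|z||Z|\le C|s|^{3/2}(1+k^2)$. So $(j_\delta*w_n,j_\delta*\partial_tw_n)$ is precompact in $C(I;Y)$. Therefore $(w_n,\partial_tw_n)$ is precompact in $C(I;Y)$.
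\end{proof}

For a solution and times $t_n\to\infty$, apply Lemma \ref{compact} to $w(\cdot+t_n)$, using Lemma \ref{flows}(ii). This shows that $\fA_\alpha$ is nonempty and attracts the plate trajectory. Applying the lemma to arbitrary $w_n\in\fT_{\alpha_n}$ gives compactness and upper semicontinuity. Parts (i) and (ii) of Theorem \ref{T2} follow.

\subsection{Determining Modes}

Let $\varrho=w^1-w^2$ and $R=\sup_{t\le0}e(\varrho)$. Apply \eqref{star} with $g=0$ and
\[
F=f(w^1)-f(w^2)=[\varrho,v(w^1)+F_0]+[w^2,v(w^1+w^2,\varrho)] .
\]
By Lemma \ref{compact}, $\bigcup_{\alpha\in\cP}\fT_\alpha$ is compact in $C([-T,0];H_0^2)$. It therefore has a finite $\eps$-net consisting of smooth functions with values in $C_c^\infty(\Omega)$. Let $\psi^1,\psi^2$ be elements of the net within $\eps$ of $w^1,w^2$. Replace $w^i$ by $\psi^i$ inside the Airy functions. By (V1), this changes $\int\omega(F,\varrho_t)$ by at most $C\eps R$.

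Put $\Psi=v(\psi^1)+F_0$. The form $([\cdot,\Psi],\cdot)$ is symmetric on $H_0^2$, so
\[
\int\omega([\varrho,\Psi],\varrho_t)=\tfrac12([\varrho,\Psi],\varrho)\big|_{t=0}-\tfrac12\int([\varrho,(\omega\Psi)_t],\varrho)\le C_\eps\sqrt R\sup_{t\le0}\|\varrho\| .
\]
By elliptic regularity, $\|v(\psi^1+\psi^2,\varrho)\|_{W^{2,\infty}}\le C_\eps\|\varrho\|_{7/4}$, and we interpolate this norm between $L^2$ and $H^2$. Finally, $|(F,\varrho)|\le C\sqrt R\|\varrho\|$. Altogether,
\[
e(\varrho(0))\le C\eps R+C_\eps\sup_{t\le0}\|\varrho\|^2 .
\]
The same bound holds at every negative time. Fixing $\eps$ small gives $R\le C\sup_{t\le0}\|\varrho\|^2$. Now $\|\varrho\|^2\le\sum_{i\le n_0}|(\varrho,\varphi_i)|^2+\lambda_{n_0}^{-1}\|\Delta\varrho\|^2$, where $\lambda_{n_0}$ is the $n_0$-th eigenvalue. Taking $n_0$ large proves (iii). \qed

\section{The Proof of Theorem \ref{T3}}\label{sonic}

Throughout this section $\nu=0$ and $U=1$. Thus, for $\re s>0$,
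\[
z=s+i\xi_1,\qquad a^2=\xi_2^2+c^2,\qquad c^2=s(s+2i\xi_1),\qquad Z=z/a,\qquad m=z^2/a .
\]

\subsection{The Aerodynamic Form at Low Frequency}

Let $P$ be the orthogonal projection of $H_0^2$ onto $\cN$, and let $Q=I-P$. A function $\psi\in H^2_0$ belongs to $\cN$ exactly when $\hat\psi(\xi_1,0)\equiv0$. Put $\ell(s)=\log(2+1/|s|)$ and
\[
\fm_s(w,\psi)=\int m\,\hat w\overline{\hat\psi}\,d\xi,\qquad
\fm_0(w,\psi)=-\int\frac{\xi_1^2}{|\xi_2|}\hat w\overline{\hat\psi}\,d\xi\quad(\psi\in\cN).
\]

\begin{lemma}\label{low}
Let $w\in H_0^2$ and $\psi\in\cN$. For $\re s>0$,
\begin{equation}\label{low1}
\int(1+k)|Z||\hat w|^2d\xi\le C\ell(s)\|w\|_1^2,\qquad|\fm_0(w,\psi)|\le C\|w\|_1\|\psi\|_1 .
\end{equation}
For every $\eps>0$ there is $\delta>0$, independent of $w$ and $\psi$, such that for $|s|\le2\delta$,
\begin{equation}\label{low2}
|\fm_s(w,\psi)-\fm_0(w,\psi)|\le\eps\|\Delta w\|\|\Delta\psi\|,\qquad
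\|Qw\|_1\le\eps\big(\|\Delta w\|+\|\fm_s(w,\cdot)\|_{-2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Tile $\R^2$ by unit squares $\square$. Since $\Omega$ is bounded, Sobolev's inequality on each square gives
\begin{equation}\label{PP}
\sum_\square\sup_\square(1+k)^{2r}|\hat w|^2\le C\|w\|_r^2,\qquad r=1,2.
\end{equation}
The same bound holds for $\hat\psi/\min(1,|\xi_2|)$, because $\hat\psi(\xi_1,0)=0$. This gives the estimate for $\fm_0$.

Next, $|a|\ge\max(|\xi_2|,|c|)^{1/2}\min_\pm|\xi_2\pm ic|^{1/2}$, and $|a|\geq|\xi_2|/2$ when $|\xi_2|\ge2|c|$. So the integral of $1/|a|$ over a unit interval in $\xi_2$ is at most $C\log(2+1/|c|)$. Since $|c|^2\ge|s||\tau+2\xi_1|$, it follows that $\int_\square|a|^{-1}d\xi\le C\ell(s)$. Together with $|Z|\le2+2k/|a|$ and \eqref{PP}, this proves \eqref{low1}. It also shows that, for $|s|\le1$, the form $\fm_s/\ell(s)$ is uniformly bounded on $H_0^1\times H_0^1$.

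The same lower bound for $|a|$ shows that $\min(1,|\xi_2|)/a$ is bounded in $L^{3/2}(\square)$, uniformly in $s$ and $\square$. As $s\to0$, it converges pointwise to $\min(1,|\xi_2|)/|\xi_2|$, and hence in each $L^1(\square)$. Distant squares contribute little, by \eqref{PP} with $r=2$. This proves the first part of \eqref{low2}.

For $\xi_1\ne0$ we have $\int_{-1}^1a^{-1}d\xi_2=\log(1/|s|)+O(1)$ as $s\to0$. The preceding bounds then give
\begin{equation}\label{log}
\frac{\fm_s(w,w')}{\ell(s)}\longrightarrow-\int\xi_1^2\,\hat w(\xi_1,0)\overline{\hat w'(\xi_1,0)}\,d\xi_1,
\end{equation}
first for $w,w'\in C_c^\infty(\Omega)$ and then, by density, on $H_0^1$.

If the second part of \eqref{low2} failed, there would be $s_n\to0$ and $w_n\rightharpoonup w$ in $H_0^2$ such that $\fm_{s_n}(w_n,\cdot)$ is bounded in $H^{-2}$ and $\|Qw_n\|_1\ge\eps$. Then $Qw\ne0$. But $w_n\to w$ in $H^1_0$ and $\fm_{s_n}(w_n,w)/\ell(s_n)\to0$. So \eqref{log} gives $w\in\cN$, a contradiction.
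\end{proof}

By \eqref{low1} and (V3), $J_*$ is finite.

\subsection{The Sonic Energy}

The field $\bu^\perp$ is simply transported and does not affect the plate. The potential satisfies
\[
p=-D\phi,\qquad \phi_{tt}+2\partial_1\phi_t=(\partial_2^2+\partial_3^2)\phi,\qquad \partial_3\phi|_{\partial\cO}=Dw,\qquad N=D\phi|_{\partial\cO}.
\]
With $V=(\phi_t,\partial_2\phi,\partial_3\phi)$, we have $\cE=e+\Pi+\frac12\|V\|^2-(\phi,\partial_1w)_\Omega$. Mollify in time, and test with $\phi_t$ and $w_t$. The boundary terms add up to
\[
(Dw,\phi_t)_\Omega-(D\phi,w_t)_\Omega=\tfrac d{dt}(\phi,\partial_1w)_\Omega .
\]
Removing the mollification shows that \emph{$\cE$ is conserved}.

To see that $\cE$ is unbounded below, take $w_0\in C_c^\infty(\Omega)$ with $S=S_{w_0}\not\equiv0$, and set
\[
w_1=0,\qquad\phi_0=A\,S'(x_1)\eta(x_2,x_3),\qquad\bu_0=\nabla\phi_0,\qquad p_0=-\partial_1\phi_0 .
\]
Here $\eta\in C_c^\infty(\R^2)$ equals $1$ on the projection of $\Omega$ to the $(x_2,x_3)$-plane. Then
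\begin{equation}\label{neg}
\cE(y_0)=\tfrac12\|\Delta w_0\|^2+\Pi(w_0)+\big(\tfrac12A^2\|\nabla\eta\|^2-A\big)\|S'\|^2 .
\end{equation}
In two dimensions, a logarithmic cutoff makes $\|\nabla\eta\|$ as small as we please. Choose $A$ large, and then choose $\eta$.

\subsection{Bounded Trajectories Have Energy at Least $J_*$}

Suppose that $\sup_t\|\Delta w(t)\|<\infty$. We must show that $\cE\ge J_*$. Constants may now depend on the solution.

Split $\phi=\phi^w+\phi^0$ and $V=V^w+V^0$ as in \eqref{reduced}, with $\phi^0$ and $V^0$ set to zero for $t<0$. The norm $\|V^0(t)\|$ is bounded. The trace of $\phi^0(t)$ in $L^2(\Omega)$ is bounded by the initial energy of $\Phi^0$, and it tends to zero by density and dispersion.

The trace of $\phi^w$ is $\cZ w$. The symbol $Z-1$ is the Laplace transform of $-kJ_1(kt)e^{-i\xi_1t}$, where $J_1$ is the Bessel function. So $\|\phi^w(t)\|_{L^2(\R^2)}=O(1+t)$, and conservation of $\cE$ gives $e(w)+\|V\|^2=O(1+t)$. Consequently the Laplace transforms in time, denoted by a tilde, exist for $\re s>0$. The spatial Fourier transform of $\tilde\phi^w$ is $Z\,\widehat{\tilde w}\,e^{ax_3}$.

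For $s=\gamma+i\tau$ and $B\subset\R$, define the means
\[
\langle F\rangle=2\gamma\int_0^\infty e^{-2\gamma t}F(t)\,dt,\qquad\langle X\rangle_B=\frac\gamma\pi\int_BX(\gamma+i\tau)\,d\tau .
\]
By Plancherel's theorem, $\langle\|w\|^2\rangle=\langle\|\tilde w\|^2\rangle_\R+O(\gamma)$, and likewise for other quadratic expressions. The error comes from the interval $-1<t<0$. We take $0<8\gamma\le\delta\le1$, and we write $o(1)$ for a quantity that tends to zero when first $\gamma\to0$ and then $\delta\to0$.

For $|\tau|\le1$, the plate equation transforms into
\begin{equation}\label{lap}
\Delta^2\tilde w+\fm_s(\tilde w,\cdot)=\tilde f-s^2\tilde w+r\quad\text{in }H^{-2}(\Omega),\qquad\lim_{\gamma\to0}\langle\|r\|_{-2}^2\rangle_{|\tau|\le1}=0 .
\end{equation}
Here $\tilde f$ is the transform of $f(w)\mathbf 1_{t>0}$. The remainder $r$ consists of $-(s+\partial_1)\tilde\phi^0|_\Omega$ and of a term bounded in $H^{-2}$, which comes from $-1\le t\le0$. Put $H=\|\Delta\tilde w\|+\|\tilde f\|+\|r\|_{-2}$. Then
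\begin{equation}\label{H}
\|\fm_s(\tilde w,\cdot)\|_{-2}\le CH\quad\text{for }|\tau|\le1,\qquad\langle H^2\rangle_{|\tau|\le1}\le C .
\end{equation}

\medskip\noindent
\textbf{STEP 1: The flow energy is bounded in the mean.} We have $\langle(\phi,\partial_1w)_\Omega\rangle=\langle X\rangle_\R+o(1)$, where
\[
X=-\re\int i\xi_1Z|\widehat{\tilde w}|^2d\xi=-\re\fm_s(\tilde w,\tilde w)+\re\Big(s\int Z|\widehat{\tilde w}|^2d\xi\Big).
\]
By \eqref{low1} and \eqref{H}, $|X|\le CH^2$ for $|\tau|\le1$, and
\begin{equation}\label{X}
|X|\le C\ell(\delta)\|\tilde w\|_1^2\qquad\text{for }|\tau|\ge\delta .
\end{equation}
So $\langle X\rangle_\R$ is bounded. Conservation of $\cE$ gives $\langle\|V\|^2\rangle\le C$, and hence $\langle\|\tilde V^w\|^2\rangle_\R\le C$.

\medskip\noindent
\textbf{STEP 2: The plate becomes slow.} The explicit form of $\tilde\phi^w$ gives
\begin{equation}\label{V}
\|\tilde V^w\|^2=\int\big(|s|^2+\xi_2^2+|a|^2\big)\frac{|Z|^2}{2\re a}|\widehat{\tilde w}|^2d\xi .
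\end{equation}
Let $|\tau|\ge\delta$ and $k\le\delta/8$. Then $|Z|^2\ge\frac12$ and $(\im a)^2\ge-\re(a^2)\ge\frac12(\im z)^2$. Since $\re a\,\im a=\gamma\im z$, it follows that $\re a\le\sqrt2\,\gamma$. So STEP 1 and \eqref{V} give
\[
\Big\langle\int_{k\le\delta/8}|\widehat{\tilde w}|^2d\xi\Big\rangle_{|\tau|\ge\delta}\le C\gamma\delta^{-2}.
\]
Fourier transforms of functions on $\Omega$ are entire. Hence a compactness argument shows that, for every $\eps>0$,
\[
\|\psi\|_1^2\le\eps\|\Delta\psi\|^2+C_{\eps,\delta}\int_{k\le\delta/8}|\hat\psi|^2d\xi\qquad\text{for all }\psi\in H^2_0 .
\]
Therefore, for each fixed $\delta$,
\begin{equation}\label{slow}
\lim_{\gamma\to0}\langle\|\tilde w\|_1^2\rangle_{|\tau|\ge\delta}=0 .
\end{equation}

\medskip\noindent
\textbf{STEP 3: The plate loses its area.} For $|\tau|\le\delta$, use \eqref{low2} and \eqref{H}. For $|\tau|\ge\delta$, use \eqref{slow} and the inequality $\|Q\psi\|_1\le\eps\|\Delta\psi\|+C_\eps\|\psi\|_1$, which also follows by compactness. We obtain
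\begin{equation}\label{area}
\langle\|Q\tilde w\|_1^2\rangle_\R=o(1),\qquad\langle\|Qw\|_1^2\rangle=o(1).
\end{equation}
By (V2), $\Pi$ is uniformly continuous for the $H^1$ norm on bounded subsets of $H_0^2$. Hence $\langle\Pi(w)\rangle=\langle\Pi(Pw)\rangle+o(1)$.

\medskip\noindent
\textbf{STEP 4: The energy of the slow flow.} We use the identities
\[
|s|^2+\xi_2^2+|a|^2=2(\re a)^2+2\tau(\tau+\xi_1),\qquad|Z|^2\re a=\re(\bar zZ),\qquad\bar z+2i\xi_1=z-2i\tau .
\]
With \eqref{V}, they give
\begin{equation}\label{id}
\tfrac12\|\tilde V^w\|^2-X=\tfrac12\re\fm_s(\tilde w,\tilde w)+\int\Big[\tau\im Z+\frac{\tau(\tau+\xi_1)|Z|^2}{2\re a}\Big]|\widehat{\tilde w}|^2d\xi .
\end{equation}
Let $|\tau|\le\delta$. By \eqref{low1}, the first term in the bracket contributes $O(\delta\ell(\delta)\|\tilde w\|_1^2)$.

The second term is negative only if $\tau\xi_1<0$ and $|\tau|<|\xi_1|$. In that case $\re(a^2)\ge\xi_2^2+|\tau\xi_1|=:A^2$, so $|a|\ge\re a\ge A$. The term is then at least $-C(1+\xi_1^2)|\tau\xi_1|A^{-3}$. We have
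\[
\int|\tau\xi_1|A^{-3}d\xi_2=2,\qquad\int|\tau\xi_1||\xi_2|A^{-3}d\xi_2=2|\tau\xi_1|^{1/2}.
\]
Also, since $\Omega$ is bounded, every $\psi\in H_0^2$ satisfies
\[
|\hat\psi(\xi)|^2\le2|\widehat{Q\psi}(\xi_1,0)|^2+C|\xi_2|\int|\hat\psi(\xi_1,\xi_2')|^2d\xi_2' .
\]
So the second term contributes at least $-C\|Q\tilde w\|_1^2-C\delta^{1/2}\|\Delta\tilde w\|^2$. By \eqref{area},
\begin{equation}\label{slowen}
\langle\tfrac12\|\tilde V^w\|^2-X\rangle_{|\tau|\le\delta}\ge\tfrac12\langle\re\fm_s(\tilde w,\tilde w)\rangle_{|\tau|\le\delta}-o(1).
\end{equation}

The free wave has no energy at frequency zero. Indeed, after reflection, the Fourier transform of $V^0$ in $\R^3$ has the form $\sum_\pm e^{it(-\xi_1\pm K)}V_\pm$, where $K=|(\xi,\xi_3)|$ and $V_\pm\in L^2$. Hence
\[
\limsup_{\gamma\to0}\langle\|\tilde V^0\|^2\rangle_{|\tau|\le\delta}\le2\sum_\pm\int_{|\xi_1\mp K|\le\delta}|V_\pm|^2 ,
\]
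and this tends to zero with $\delta$. By STEP 1 and the Cauchy-Schwarz inequality,
\begin{equation}\label{free}
\langle\|V\|^2\rangle\ge\langle\|\tilde V^w\|^2\rangle_{|\tau|\le\delta}-o(1).
\end{equation}

\medskip\noindent
\textbf{STEP 5: Conclusion.} Take the mean of the constant $\cE$, and discard $\frac12\|w_t\|^2$. By \eqref{X}, \eqref{slow}, STEP 3, \eqref{slowen} and \eqref{free},
\[
\cE\ge\langle\Pi(Pw)\rangle+\tfrac12\langle\|\Delta\tilde w\|^2\rangle_\R+\tfrac12\langle\re\fm_s(\tilde w,\tilde w)\rangle_{|\tau|\le\delta}-o(1).
\]
Test \eqref{lap} with $Q\tilde w$. By \eqref{H} and \eqref{area},
\[
\big\langle\|\Delta Q\tilde w\|^2+\re\fm_s(\tilde w,Q\tilde w)\big\rangle_{|\tau|\le\delta}=o(1).
\]
By Lemma \ref{low} and \eqref{area},
\[
\langle\re\fm_s(\tilde w,P\tilde w)\rangle_{|\tau|\le\delta}=\langle\fm_0(P\tilde w,P\tilde w)\rangle_{|\tau|\le\delta}+o(1).
\]
For $|\tau|\ge\delta$, we simply use $\|\Delta\tilde w\|\ge\|\Delta P\tilde w\|$ and $\fm_0(P\tilde w,P\tilde w)\le0$. Adding these relations and returning to the time variable, we arrive at
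\[
\cE\ge\langle\Pi(Pw)\rangle+\tfrac12\big\langle\|\Delta P\tilde w\|^2+\fm_0(P\tilde w,P\tilde w)\big\rangle_\R-o(1)=\langle J(Pw)\rangle-o(1)\ge J_*-o(1).
\]
Thus $\cE\ge J_*$, and Theorem \ref{T3} is proved. \qed

\begin{proof}[Proof of Corollary \ref{C}]
Part (i) combines Theorems \ref{T2} and \ref{T3}. Part (ii) follows from these and from the continuity in $\alpha$ on finite time intervals given by Theorem \ref{T1}.

For (iii), dilation by $r$ multiplies the ratio $|\fm_0(w,w)|/\|\Delta w\|^2$ by $r^3$. So for small $r$ we have $J\ge0=J(0)$ on $\cN$. By \eqref{neg}, there is $y_0$ on which the quadratic part of $\cE$ is negative. Then $\cE(\eps y_0)<0$ for all small $\eps>0$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{symbol}]
Let $\re z\ge\frac12$, and put $\zeta=z(1+\mu z)^{-1/2}$ and $\rho=|1+\mu z|^{1/2}+\nu k$. Then $a^2=k^2+\zeta^2$. We have
\[
\frac{k^2}a-k=-\frac{k\zeta^2}{a(a+k)},\qquad k-b=-\frac z{\nu(b+k)} .
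\]
Inserting these into \eqref{m} gives
\begin{equation}\label{Zf}
Z=\frac za+4\nu k^2\Big[\frac1a-\frac1{b+k}-\frac{\nu z}{1+\mu z}\,\frac{k}{a(a+k)}\Big].
\end{equation}
Since $a$ and $b$ have positive real parts, $|Z|\le(|z|+6\nu k^2)/|a|+4\nu k$.

\emph{Upper bounds.} We have $|\arg\zeta|\le|\arg z|$, and $|\arg\zeta|\le3\pi/8$ if $\mu|z|\ge1$. Hence $|a|$ is comparable to $|\zeta|+k$, except possibly when $\mu|z|\le1$ and $|\zeta|/2\le k\le2|\zeta|$. In that exceptional case, $k/2\le|z|\le3k$, $\nu k\le C$ and $|a|\ge\re\zeta\ge c$, so $|Z|\le Ck$. In every other case, each term of \eqref{Zf} is $O(\rho)$. Thus we always have
\begin{equation}\label{crude}
|Z|\le C(1+k+|z|^{1/2}).
\end{equation}
Outside the exceptional case, each of the factors $a$, $a+k$, $b+k$ and $1+\mu z$ has logarithmic derivative $O(1/|z|)$. So
\begin{equation}\label{deriv}
|Z|+|z\partial_zZ|\le C\rho\qquad\text{if }|z|>3k .
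\end{equation}

\emph{Lower bounds.} By rotation, take $\xi=(k,0)$. Consider the symmetric tensor with entries
\[
\Sigma_{11}=(1+kx_3)e^{kx_3},\qquad\Sigma_{13}=-ikx_3e^{kx_3},\qquad\Sigma_{33}=(1-kx_3)e^{kx_3},
\]
the others being zero. The field $\Sigma e^{ikx_1}$ is divergence free, and $\int|\Sigma|^2dx_3=2/k$. Integration by parts gives $\hat h=\int\overline\Sigma:\widehat{\epsilon(\bu)}\,dx_3$. So \eqref{pos} yields $\re Z\ge\nu k$.

If $k\le\eps_0|\zeta|$ with $\eps_0$ small, then $z/a=(1+\mu z)^{1/2}(1+k^2/\zeta^2)^{-1/2}$ has real part at least $c|1+\mu z|^{1/2}$. The rest of \eqref{Zf} is $O(\nu k)$. Combining this with $\re Z\ge\nu k$ gives $\re Z\ge c\rho$.

If instead $k\ge\eps_0|\zeta|$ and $|z|\ge2k/\eps_0$, then $|1+\mu z|^{1/2}=|z|/|\zeta|\ge2$. So $|1+\mu z|\le2\mu|z|$, and $|1+\mu z|^{1/2}\le2\mu|\zeta|\le C\nu k$. Again $\re Z\ge c\rho$. Hence
\begin{equation}\label{lower}
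\re Z\ge c\rho\qquad\text{if }|z|\ge2k/\eps_0 .
\end{equation}

Now let $z=1+i\tau+iU\xi_1$. The bounds on $Z$ and $m$ in \eqref{sy1} follow from \eqref{crude}. Let $C_1$ be a large constant. If $|z|\ge C_1k$, then $|z|$ and $|s|$ are comparable, and \eqref{deriv} and \eqref{lower} give
\[
|\partial_\tau m|\le C\rho\le C\Lambda^{1/2},\qquad\re(\bar sm)\ge|z|^2\re Z-Uk|z||Z|\ge c(1+\re Z)|s|^2 .
\]
If $|z|\le C_1k$, then $|s|\le C(1+k)$, and \eqref{crude} with Cauchy's estimate gives $|m|+|\partial_\tau m|\le C(1+k)^2$. In this case $|s||\partial_\tau m|$, $|sm|$ and $(1+|Z|)|s|^2$ are all $O((1+k)^3)=O(\Lambda^{3/2})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{memory}]
There is $\delta>0$ such that each $\alpha\in\cP$ satisfies $|U-1|\ge\delta$ or $\nu\ge\delta$. The kernel of $\cM$ has spatial symbol $e^{-iU\xi_1t}$ times the inverse Laplace transform of $m(\cdot,k)$.

For $t>0$, the term $-4\nu^2k^2b$ has inverse transform $2\pi^{-1/2}\nu^{3/2}k^2t^{-3/2}e^{-\nu k^2t}$. This is $O(t^{-5/2})$, uniformly in $k$.

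For the other term, put $K^2=k^2+\xi_3^2$ and write
\[
\frac{(z+2\nu k^2)^2}a=\frac1\pi\int_\R\frac{(z+2\nu k^2)^2(1+\mu z)}{z^2+\mu K^2z+K^2}\,d\xi_3 .
\]
On $\re z=1$, the truncated integrals converge with a uniform polynomial bound. We may therefore decompose in $K$ and invert under the integral sign. Let $z_\pm$ be the roots of the denominator, so that $1+\mu z_\pm=-z_\pm^2/K^2$. For $t>0$, the inverse transform of the integrand is
\[
r=r_++r_-,\qquad r_\pm=\mp\frac{z_\pm^2(z_\pm+2\nu k^2)^2}{K^2(z_+-z_-)}e^{z_\pm t}.
\]
A portion of the integral, selected by a cutoff $\chi(K)$, gives a spatial convolution kernel proportional to
\begin{equation}\label{ker}
\int_{\R^3}\chi(K)\,r\,e^{i(x'-Ute_1)\cdot\xi}\,d\xi\,d\xi_3 ,
\end{equation}
and only $|x'|\le\operatorname{diam}\Omega$ matters. We consider three ranges of $K$. Only the first occurs when $\nu=0$.

\emph{Range 1: $\mu K\le\delta_0$, with a smooth cutoff and $\delta_0$ small.} Here
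\[
z_\pm=-\tfrac12\mu K^2\pm i\varpi(K),\qquad\varpi=K(1-\mu^2K^2/4)^{1/2}.
\]
So $r_\pm=c_\pm e^{-\mu K^2t/2}e^{\pm it\varpi}$, and $c_\pm e^{-\mu K^2t/2}$ is a symbol of order one, uniformly in $\mu$ and $t$. If $\nu\ge\delta$, then \eqref{ker} is bounded by $C\int Ke^{-\mu K^2t/2}\le Ct^{-2}$.

If $|U-1|\ge\delta$, choose $\delta_0$ so that $|\varpi'-1|\le\delta/4$, and let $t\ge t_*:=1+4\operatorname{diam}\Omega/\delta$. The phase $(x'-Ute_1)\cdot\xi\pm t\varpi(K)$ then has gradient of length at least $\delta t/2$. By repeated integration by parts, the dyadic shell $K\sim2^n$ contributes at most $C2^{4n}(1+2^nt)^{-5}$. The sum over $n\in\mathbb Z$ is $O(t^{-4})$.

\emph{Range 2: $\delta_0/2\le\mu K\le3$.} Here $|z_\pm|\le C/\mu$ and $\re z_\pm\le-c/\mu$. Viewing $r$ as a divided difference, we get $|r|\le C\mu^{-2}(\mu+t)e^{-ct/\mu}$. The region has volume $O(\mu^{-3})$, so \eqref{ker} is $O(t^{-4})$.

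\emph{Range 3: $\mu K\ge3$.} Here
\[
-\mu K^2\le z_-\le-\tfrac12\mu K^2,\qquad-2/\mu\le z_+\le-1/\mu,\qquad z_+-z_-\ge\tfrac12\mu K^2 .
\]
Thus $|r_-|\le C\mu^3K^4e^{-\mu K^2t/2}\le C\mu^{-1}K^{-4}t^{-4}$, which contributes $O(t^{-4})$ to \eqref{ker}. Finally, $|r_+|\le C\mu^{-1}K^{-4}(k+1/\mu)^4e^{-t/\mu}$. Integrating in $\xi_3$ alone gives a Fourier multiplier bounded by
\[
C\mu^{-1}(k+1/\mu)e^{-t/\mu}\le C(1+k)t^{-2}.
\]

Each contribution therefore has norm $O(t^{-2})$ from $H_0^1(\Omega)$ to $L^2(\Omega)$ for $t\ge t_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} Avalos, G. and Geredeli, P.G., 2017. Exponential stability and supporting spectral analysis of a linearized compressible flow-structure PDE model. arXiv:1712.02852.

\bibitem{AGW1} Avalos, G., Geredeli, P.G. and Webster, J.T., 2018. Semigroup well-posedness of a linearized, compressible fluid with an elastic boundary. \emph{Discrete Contin. Dyn. Syst. Ser. B}, 23. arXiv:1703.10855.

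\bibitem{AGW2} Avalos, G., Geredeli, P.G. and Webster, J.T., 2019. A linearized viscous, compressible flow-plate interaction with non-dissipative coupling. \emph{J. Math. Anal. Appl.}, 477. arXiv:1808.05485.

\bibitem{BLW} Balakrishna, A., Lasiecka, I. and Webster, J.T., 2021. Strong stabilization of a 3D potential flow via a weakly damped von Karman plate. arXiv:2112.12208.

\bibitem{BC} Boutet de Monvel, L. and Chueshov, I., 1999. Oscillation of von Karman's plate in a potential flow of gas. \emph{Izv. Math.}, 63.

\bibitem{Chu} Chueshov, I., 2014. Dynamics of a nonlinear elastic plate interacting with a linearized compressible viscous fluid. \emph{Nonlinear Anal.}, 95, pp.650--665.

\bibitem{conj} Chueshov, I., Dowell, E.H., Lasiecka, I. and Webster, J.T., 2015. Von Karman plate in a gas flow: recent results and conjectures. arXiv:1509.00808.

\bibitem{survey} Chueshov, I., Dowell, E.H., Lasiecka, I. and Webster, J.T., 2015. Mathematical aeroelasticity: a survey. arXiv:1512.07292.

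\bibitem{CL} Chueshov, I. and Lasiecka, I., 2010. \emph{Von Karman Evolution Equations}. Springer.

\bibitem{supersonic} Chueshov, I., Lasiecka, I. and Webster, J.T., 2013. Evolution semigroups in supersonic flow-plate interactions. \emph{J. Differential Equations}, 254, pp.1741--1773.

\bibitem{delay} Chueshov, I., Lasiecka, I. and Webster, J.T., 2014. Attractors for delayed, nonrotational von Karman plates with applications to flow-structure interactions without any damping. \emph{Comm. Partial Differential Equations}, 39, pp.1965--1997.

\bibitem{dowell} Dowell, E., 2004. \emph{A Modern Course in Aeroelasticity}. Kluwer.

\bibitem{Ger} Geredeli, P.G., 2021. A time domain approach for the exponential stability of a linearized compressible flow-structure PDE system. \emph{Math. Methods Appl. Sci.}, 44.

\bibitem{HLS} Heaslet, M.A., Lomax, H. and Spreiter, J.R., 1950. \emph{Linearized Compressible-Flow Theory for Sonic Flight Speeds}. NACA Report 956.

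\bibitem{Kh} Khanmamedov, A.Kh., 2006. Global attractors for von Karman equations with nonlinear interior dissipation. \emph{J. Math. Anal. Appl.}, 318, pp.92--101.

\bibitem{Lamb} Lamb, H., 1932. \emph{Hydrodynamics}, 6th ed. Cambridge University Press.

\bibitem{Landahl} Landahl, M.T., 1961. \emph{Unsteady Transonic Flow}. Pergamon.

\bibitem{MNPTW} Muha, B., Ne\v casov\'a, \v S., Pokorn\'y, M., Trifunovi\'c, S. and Webster, J.T., 2026. Steady weak solutions to an inflow/outflow driven compressible fluid-structure interaction problem. arXiv:2603.26421.

\bibitem{Pazy} Pazy, A., 1983. \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}. Springer.

\bibitem{Web} Webster, J.T., 2019. Attractors and determining functionals for a flutter model: finite dimensionality out of thin air. arXiv:1904.11016.

\bibitem{Whitcomb} Whitcomb, R.T., 1956. \emph{A Study of the Zero-Lift Drag-Rise Characteristics of Wing-Body Combinations Near the Speed of Sound}. NACA Report 1273.

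\end{thebibliography}
\end{document}
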